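\documentclass[12pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\mathrm{d}\log}
\newcommand{\zb}{\bar z}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\res}[1]{\langle #1\rangle}

\title{All-loop symbology and differential equations of massive Feynman integrals from Schubert analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schubert analysis in embedding space is known to reproduce canonical differential equations at one loop and in several two-loop examples. We prove that it does so at every loop order for an infinite class of two- and three-point integrals in dimensional regularization, whose graphs consist of an outer cycle with arbitrary masses and non-crossing massless chords. These integrals reduce to a canonical system, and an explicit loop-by-loop recursion gives its matrix, including rational coefficients, diagonal entries and a selection rule for zeros. Up to one overall scale, the letters are cross-ratios of maximal-cut solutions. For two-point functions with two masses we determine the all-loop alphabet exactly. In two dimensions with analytic regularization, the construction extends to all planar graphs with a massless interior and any number of legs.
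\end{abstract}

\section{Introduction}
Schubert analysis~\cite{Yang} predicts the symbol letters of Feynman integrals as cross-ratios of solutions to maximal cuts. In~\cite{HJLY}, He, Jiang, Liu and Yang moved the method from twistor space to embedding space, where internal masses and other dimensions become accessible. Their cross-ratios account for entries of the canonical differential equations (CDE)~\cite{Henn} of all one-loop integrals, of the two-mass sunrise, and of several sectors of the four-mass double box. The entries were identified by comparison with CDE that were already known. The method did not fix the rational coefficients or exclude further letters, and the question of which entries vanish was left open.

The method has since been connected to Landau analysis~\cite{LS} and to Gram determinants~\cite{Gram}. Intersection theory gives the CDE of a family once a $\dlog$ basis is known~\cite{CFY}, and residue pairings have recently produced the CDE of the massless four-loop ladder~\cite{BCP}. Multi-loop families with masses are still treated one at a time, see {\it e.g.}~\cite{CHH,HSS,CHLM,FMNT}. The all-loop theorems that we know of, on linear reducibility~\cite{Brown,Panzer} and on graphical functions~\cite{Schnetz}, concern massless graphs.

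In this paper we prove that Schubert analysis gives complete differential equations for a class of massive integrals with any number of loops. Our graphs consist of a cycle, the \emph{rim}, together with non-crossing \emph{chords}. Rim propagators have arbitrary masses, which may coincide or vanish, and chords are massless. We require that \emph{all external dual points lie on a line, except at most one which is adjacent to a single propagator}. This holds for every two-point graph of this type, including all ladders, zigzags and rainbows. It also holds for all three-point ladders, and for every two-loop three-point graph of this type. We work at generic Euclidean values of the chosen kinematics and ignore scaleless graphs. The loops are the vertices of a tree whose edges are the chords. We root this tree at the loop containing the exceptional propagator, or anywhere if there is none.

The Schubert problems that we need live in the embedding space for two dimensions. Its null cone is $\mathbb P^1\times\mathbb P^1$ with coordinates $(z,\zb)$, and
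\begin{equation}\label{prop}
(Y,Y')=(z-z')(\zb-\zb'),\qquad (Y,X_a)=f_a:=(z-\zeta_a)(\zb-\bar\zeta_a)+m_a^2 .
\end{equation}
A massless cut splits into two lines, and so does $(Y,I_\infty)=0$. A massive cut is a conic, namely the graph of the M\"obius map
\begin{equation}
\zb=\sigma_a(z)=\bar\zeta_a-\frac{m_a^2}{z-\zeta_a}.
\end{equation}
In $D$ dimensions, $\operatorname{Re}z$ is the coordinate along the line of dual points and $\operatorname{Im}z$ is the distance from it. Thus $\zeta_a=t_a$ is real except for the exceptional point.

Let $\cC_0$ consist of the components of the curves $f_a=0$, their mirror images under $z\leftrightarrow\zb$, the diagonal $\zb=z$, and the two lines at infinity. Let $\Sigma$ be the set of M\"obius maps whose graphs belong to $\cC_0$. It contains the identity and is closed under inversion. We define
\begin{equation}\label{Pk}
\begin{aligned}
\cP_0&=\{\text{coordinates of intersection points of curves in }\cC_0\},\\
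\cP_{k+1}&=\{\sigma(p):\sigma\in\Sigma,\ p\in\cP_k\}.
\end{aligned}
\end{equation}
The points of $\cP_0$ solve one-loop Schubert problems. The point $(p,\sigma_a(p))$ solves $(Y,X_a)=(Y,Y')=0$ once a neighboring loop has been localized at $z'=p$. So $\cP_k$ collects coordinates of maximal-cut solutions, built loop by loop. Our main result is the following.

\medskip\noindent
{\bf (I)} \emph{Let $k\le L-1$ be the height of the rooted tree of an $L$-loop graph in the above class, and let $D=d-2\epsilon$ with $d$ even. For any finite set of integrals of its family, such as a basis of master integrals, there is a finite vector $\mathbf J$, meromorphic in $\epsilon$, with}
\begin{equation}\label{main}
\dd\mathbf J=\epsilon\sum_{p\ne q\in\cP_k\setminus\{\infty\}}M_{pq}\,\dlog(p-q)\,\mathbf J ,
\end{equation}
\emph{such that each of these integrals is a linear combination of the components of $\mathbf J$. The coefficients are rational in $\epsilon$ and in the points of $\cP_k$. The $M_{pq}$ are integer matrices, given by the recursion \eqref{one} and \eqref{rec} followed by \eqref{laurent}.}
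\medskip

Every order in $\epsilon$ is therefore an iterated $\dlog$ integral, and no square root appears beyond those in $\cP_0$. Since $(p-q)/(p-r)$ is a cross-ratio with fourth point $\infty$, all letters are products of cross-ratios and one overall scale. For four solutions on one conic, the cross-ratio of Lorentz products used in~\cite{HJLY} is the square of the cross-ratio of their $z$-coordinates. We prove two further results.

\medskip\noindent
{\bf (II)} \emph{For two-point graphs of momentum $P$ with mass $m_1$ on one side of the rim and $m_2$ on the other, the union of the alphabets over all loop orders is exactly}
\begin{equation}\label{alph}
\{P^2,\ \rho_1,\ \rho_2\}\ \cup\ \{1\pm\rho_1^i\rho_2^j:\ i,j\ge0,\ i+j>0,\ |i-j|\le1\},
\end{equation}
\emph{where $m_1^2/P^2=-\rho_1^2(1-\rho_2^2)^2/(1-\rho_1^2\rho_2^2)^2$ and likewise with $1\leftrightarrow2$. At $L$ loops only $i+j\le 2L+3$ is needed. Every irreducible factor of these letters defines a branch locus of some ladder integral.}

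\medskip\noindent
{\bf (III)} \emph{In exactly two dimensions with analytic regularization, a system of the form \eqref{main} exists for every planar graph whose masses are confined to its boundary, with any number of loops and legs.} The precise statement is in section~\ref{sec:d2}.
\medskip

Several ingredients are borrowed. The one-variable step below is the usual connection for hypergeometric integrals~\cite{SV}, and appendix~\ref{app:red} follows the argument of~\cite{ESV}. The coordinates $z,\zb$ are familiar from massless integrals~\cite{Schnetz,DP}. Chen, Feng and Yang~\cite{CFY} showed that, for a given $\dlog$ basis, letters are differences of poles on a one-dimensional cut, and they derived a selection rule from shared poles. Our rule is an instance of theirs. What is new here is that the $\dlog$ forms are constructed, and shown to be complete, for massive graphs at all loop orders, together with the resulting alphabets. The vector $\mathbf J$ is in general larger than a basis of master integrals, and we do not compute boundary constants.

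\section{One-loop Schubert problems with arbitrary insertions}
The subgraphs attached to a loop turn its integrand into a vector of transcendental functions. In this section we show how to integrate such a vector over one loop, and we test the formula on the sunrise integral.

\subsection{Differential equations for a single loop}\label{sec:loop}
\paragraph{Definitions and notations} We use $\epsilon$ and further regulators $\delta_i$. For now an integral stands for its integrand modulo total derivatives; actual integration is discussed in section~\ref{sec:dimreg}. We call a vector $F$ of such integrals \emph{pure} if
\begin{equation}
\dd F=\Omega F,\qquad \Omega=\sum_W M_W\,\dlog W ,
\end{equation}
where the entries of $M_W$ are integer linear combinations of the regulators. The components of $F$ may be dependent. In that case we require all relations to follow from ones with constant coefficients, homogeneous in the regulators. Tensor products of pure vectors in different integration variables are pure. So is the product of a pure vector with a power $W^{\delta}$.

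Let $\tilde\phi$ be a closed form in all variables which restricts to the integrand $\phi$. For a parameter $x$, Cartan's formula gives $\partial_x(F\phi)=\iota_{\partial_x}(\Omega\wedge\tilde\phi)F$ up to a total derivative. To differentiate $\int F\phi$ it is therefore enough to decompose $\Omega\wedge\tilde\phi$. Terms that do not contain the differentials of all integration variables can be dropped, which we indicate by $\simeq$.

\paragraph{One variable} Take linear forms $f_\mu=\alpha_\mu\zb+\beta_\mu$, including $f_\infty=1$, and put
\begin{equation}
\res{\mu\nu}=\alpha_\mu\beta_\nu-\alpha_\nu\beta_\mu,\qquad \theta_{\mu\nu}=\dlog(f_\mu/f_\nu).
\end{equation}
Let $\Omega=\Omega_1+\sum_\mu A_\mu\dlog f_\mu$ with $\Omega_1$ independent of $\zb$, and define $A_\infty$ by $\sum_\mu A_\mu=0$. For $\mu,\nu\neq\infty$, partial fractions give
\[
\dlog f_\nu\wedge\dlog f_\mu\simeq\dlog\frac{\res{\mu\nu}}{\alpha_\mu}\wedge\dlog f_\mu-\dlog\frac{\res{\mu\nu}}{\alpha_\nu}\wedge\dlog f_\nu .
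\]
We sum over $\nu$ and use $\res{\mu\infty}=\alpha_\mu$. For any $\kappa_\mu$ independent of $\zb$, the result is
\begin{equation}\label{key}
\Omega\wedge\dlog\frac{f_\mu}{\kappa_\mu}\simeq\Omega_1\wedge\theta_{\mu\infty}+\sum_{\nu\ne\mu}A_\nu\,\dlog\frac{\res{\mu\nu}}{\kappa_\mu}\wedge\theta_{\mu\nu}+\sum_{\nu\neq\infty}A_\nu\,\dlog\alpha_\nu\wedge\theta_{\nu\infty}.
\end{equation}
This also holds for $\mu=\infty$. The last sum does not depend on $\mu$, so $G_{\mu\nu}=\int F\theta_{\mu\nu}$ obeys
\begin{equation}\label{one}
\dd G_{\mu\mu'}=\Omega_1G_{\mu\mu'}+\sum_{\nu\ne\mu}A_\nu G_{\mu\nu}\,\dlog\res{\mu\nu}-\sum_{\nu\ne\mu'}A_\nu G_{\mu'\nu}\,\dlog\res{\mu'\nu}.
\end{equation}

\paragraph{Two variables} Now consider a finite set of curves in $\mathbb P^1\times\mathbb P^1$ of two kinds. \emph{Vertical lines} are $z=\infty$ and $z=q$ with $q$ in a set $\cV$. \emph{Sections} are curves $\zb=\mu(z)$, where $\mu$ is a M\"obius map or a constant; $\mu=\infty$ is always included. A section has an equation $f_\mu=\alpha_\mu(z)\zb+\beta_\mu(z)$ with coprime polynomials of degree at most one. Then
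\begin{equation}
\res{\mu\nu}=c_{\mu\nu}\prod_{q\in\mu\cap\nu}(z-q),
\end{equation}
where $\mu\cap\nu$ lists the finite $z$-coordinates of the intersections, with multiplicity. We call an intersection point of two curves a \emph{corner}. Corners are the solutions of the Schubert problems for this loop. To them we attach
\begin{equation}\label{corner}
\phi^p_{\mu\nu}=\frac{\res{\mu\nu}\,\dd z\wedge\dd\zb}{(z-p)f_\mu f_\nu},\qquad H^p_{\mu\nu}=\int F\phi^p_{\mu\nu},\qquad p\in\cV\ \text{ or }\ p\in\mu\cap\nu .
\end{equation}
These \emph{corner forms} have poles only on the given curves, and $\phi^p_{\mu\nu}+\phi^p_{\nu\rho}=\phi^p_{\mu\rho}$. Suppose that $F$ is pure with
\[
\Omega=\Omega_0+\sum_{q\in\cV}B_q\,\dlog(z-q)+\sum_\mu A_\mu\,\dlog f_\mu ,
\]
where $\Omega_0$ depends only on the parameters. Define $\kappa_\mu(p)=\alpha_\mu(p)$, or $\kappa_\mu(p)=\beta_\mu(p)$ if $\alpha_\mu(p)$ vanishes identically. We claim that
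\begin{equation}\label{rec}
\boxed{\begin{aligned}
\dd H^p_{\mu\mu'}&=\Omega_0H^p_{\mu\mu'}+\sum_{q\in\cV,\,q\ne p}B_q\,(H^p_{\mu\mu'}-H^q_{\mu\mu'})\,\dlog(p-q)+T^p_\mu-T^p_{\mu'},\\
T^p_\mu&=\sum_{\nu\ne\mu}A_\nu\Big[H^p_{\mu\nu}\,\dlog\frac{c_{\mu\nu}}{\kappa_\mu(p)}+\sum_{q\in\mu\cap\nu,\,q\ne p}(H^p_{\mu\nu}-H^q_{\mu\nu})\,\dlog(p-q)\Big].
\end{aligned}}
\end{equation}
To prove this, take
\[
\tilde\phi=\dlog(z-p)\wedge\dlog\frac{f_\mu/\kappa_\mu(p)}{f_{\mu'}/\kappa_{\mu'}(p)} .
\]
Apply \eqref{key} to the second factor, and then use
\[
\dlog(z-q)\wedge\dlog(z-p)=\dlog(p-q)\wedge\dlog\frac{z-p}{z-q}
\]
for every factor $z-q$ with $q\neq p$. This gives \eqref{rec}.

It remains to check that no pole at $z=p$ has been introduced when $p\notin\cV$. In that case $\mu$ and $\mu'$ meet over $p$, so $f_\mu/\kappa_\mu$ and $f_{\mu'}/\kappa_{\mu'}$ agree on $z=p$. Hence $\tilde\phi$ has no pole there. If $\nu$ does not pass through this corner, $H^p_{\mu\nu}$ is not one of the integrals \eqref{corner}. However, it is multiplied by $\dlog[\res{\mu\nu}(p)/\kappa_\mu(p)]$, which is the same for $\mu$ and $\mu'$. The two terms combine into $H^p_{\mu\nu}-H^p_{\mu'\nu}=H^p_{\mu\mu'}$, and the system closes.

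\paragraph{Letters and selection rule} The letters of \eqref{rec} are those of $\Omega_0$, together with
\begin{equation}\label{out}
c_{\mu\nu},\qquad \kappa_\mu(p),\qquad p-q\ \text{ for two corners on one section.}
\end{equation}
Moreover, $H^q_{\nu\nu'}$ can appear in $\dd H^p_{\mu\mu'}$ only if $\{\nu,\nu'\}$ and $\{\mu,\mu'\}$ overlap. Thus \emph{two Schubert problems are coupled only if they share a cut condition}. For $q\neq p$ the entry is a constant matrix times $\dlog(p-q)$. This rule is what keeps the alphabet small at higher loops.

\paragraph{Completeness} Let $R$ be the ring of rational functions of the parameters whose denominators are products of these letters, with coefficients rational in the regulators. Appendix~\ref{app:red} proves the following.

\emph{If $r$ is a row vector of rational functions over $R$ with poles only on the given curves, then $\int r\cdot F\,\dd z\,\dd\zb$ is an $R$-linear combination of components of the $H^p_{\mu\nu}$. These components form a pure vector. The same holds in one variable for the $G_{\mu\nu}$.}

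\subsection{Explicit example: the two-mass sunrise}\label{sec:sun}
Take $D=2-2\epsilon$, $P^2=(t_1-t_2)^2$, and integrate the loop containing $m_1$ first. Let $\tau$ be the tadpole, and let $b$ be $f_1$ times the bubble with masses $(m_1,0)$ and momentum squared $Q^2=(z-t_1)(\zb-t_1)$. Their one-loop equations are
\[
\dd\tau=-\epsilon\,\tau\,\dlog m_1^2,\qquad \dd b=\epsilon\Big[b\,\dlog\frac{Q^2}{f_1^2}+\tau\,\dlog\frac{Q^2}{m_1^2}\Big].
\]
Including the measure of the second loop, $F=|z-\zb|^{-2\epsilon}(\tau,b)^T$. No extra regulator is needed here. The sections are the diagonal $0$, the conics $1$ and $2$, the line $\ell:\zb=t_1$, and $\infty$. We have $\cV=\{t_1\}$, $A_0=-2\epsilon$, $A_2=0$, and
\[
A_1=\begin{pmatrix}0&0\\0&-2\epsilon\end{pmatrix},\qquad A_\ell=B_{t_1}=B=\begin{pmatrix}0&0\\\epsilon&\epsilon\end{pmatrix},\qquad \Omega_0=-\epsilon\begin{pmatrix}1&0\\1&0\end{pmatrix}\dlog m_1^2 .
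\]
The two conics meet at $(z_\pm,z_\mp)$. With $\Delta=z_+-z_-$ we have $(t_2-t_1)\Delta=\sqrt\lambda$, where $\lambda=\lambda(-P^2,m_1^2,m_2^2)$ is the K\"all\'en function. In the coordinate
\begin{equation}\label{xi}
\xi(z)=\frac{z-z_+}{z-z_-},\qquad \xi_a=\xi(t_a),
\end{equation}
the map $\sigma_a$ is $\xi\mapsto\xi_a/\xi$. Its fixed points $e_a^\pm$ therefore satisfy $\xi^2=\xi_a$, and $\xi(\sigma_2t_1)=\xi_2/\xi_1$. Define
\begin{gather*}
J=H^{z_+}_{12}-H^{z_-}_{12},\qquad S=H^{z_+}_{12}+H^{z_-}_{12},\qquad K_a=H^{t_a}_{a\infty},\\
E_a=H^{e_a^+}_{a0}+H^{e_a^-}_{a0},\qquad U=H^{t_1}_{2\infty},\qquad U'=K_2-H^{\sigma_2t_1}_{2\ell}.
\end{gather*}
Using $(z_+-t_a)(z_--t_a)=-m_a^2$, formula \eqref{rec} gives
\begin{align*}
\dd J={}&\Big[\Omega_0+B\,\dlog m_1^2+A_0\,\dlog\Delta+A_1\,\dlog\frac{(t_1-t_2)\Delta^2}{m_2}\Big]J\\
&+\big[(A_0+A_1)K_1-\tfrac12A_0E_1+B(U+U'-K_2)\big]\dlog\xi_1\\
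&+\big[\tfrac12(A_0E_2-A_1S)-(A_0+A_1)K_2-BU'\big]\dlog\xi_2 .
\end{align*}
The total derivatives $\dd(F\dlog f_a)$ give the constant relations
\[
E_1=K_1,\qquad A_0E_2-A_1S=(A_0+A_1)K_2-A_1K_1-B(U-U').
\]

\paragraph{Comparison with CDE} Write components in square brackets. Then $K_1[b]$ is scaleless, and the master integrals of~\cite{HJLY} are
\[
I_1=K_2[\tau],\qquad I_2=J[b],\qquad I_3=K_2[b],\qquad I_4=I_1-\tfrac12(U+U')[\tau+b].
\]
The last identity is the vector reduction of the inner bubble. The $b$-component of $\dd J$ becomes
\begin{equation}
\frac{\dd I_2}{\epsilon}=I_2\,\dlog\frac{m_1^2m_2^2(P^2)^2}{\lambda^3}+(I_1-I_3-2I_4)\,\dlog\xi_1+(2I_3+I_4-I_1)\,\dlog\xi_2 .
\end{equation}
In the notation of~\cite{HJLY}, $\xi_1=W_6$ and $\xi_2=1/W_7$. This is exactly the second row of their sunrise matrix, now with its diagonal entry and all coefficients derived.

\section{Applications to all-loop integrals}
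\subsection{Two- and three-point integrals in $D=d-2\epsilon$}\label{sec:dimreg}
We now prove (I). Numerators can be traded for even shifts of the dimension and raised propagators~\cite{Tarasov}, so it is enough to treat scalar integrals.

\paragraph{Integral representation} Each loop variable has a component along the line of dual points, a distance from it, and a transverse direction. The integrand depends on the directions only through the angle $\vartheta$ between each loop and its parent in the tree. For the root, the exceptional point plays the role of the parent. Because the loops form a tree, these angles are independent. With $s=\sin^2(\vartheta/2)$, the measure of each loop is
\begin{equation}\label{measure}
\frac{\dd^Dy}{\pi^{D/2}}=\frac{|z-\zb|^{D-2}\,[s(1-s)]^{D/2-2}}{\pi\,\Gamma(D/2-1)}\,\dd^2z\,\dd s,\qquad \operatorname{Im}z>0,\quad 0<s<1 .
\end{equation}
This is the loop-by-loop Baikov representation~\cite{FP}. Propagators to points on the line are given by \eqref{prop}. The propagator to the parent $(z',\zb')$ is
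\begin{equation}\label{chord}
(1-s)\,a+s\,a',\qquad a=(z-z')(\zb-\zb')+m^2,\qquad a'=(z-\zb')(\zb-z')+m^2,
\end{equation}
where $m=0$ for a chord. Note that $a-a'=(z-\zb)(z'-\zb')$.

To a loop of height $k$, where leaves have height zero, we assign the following curves:
\begin{itemize}
\item the \emph{fixed} curves, namely $\cC_0$ and, if $k\geq1$, the lines $z=p$ and $\zb=p$ with $p\in\cP_{k-1}$;
\item unless the loop is the root, the four \emph{moving} lines $z=w$ and $\zb=w$ with $w\in\{z',\zb'\}$.
\end{itemize}
By \eqref{Pk}, corners of two fixed curves have both coordinates in $\cP_k$. We multiply the integrand by $|f|^{2\delta}$, with an independent $\delta$ for each of these curves and for $s$, $1-s$ and \eqref{chord}. This adds no new curves, since $\overline{\sigma(p)}=\sigma^{-1}(\bar p)$ shows that each $\cP_k$ is closed under complex conjugation.

\paragraph{Induction on the height} We claim that the integral over a subtree of height $k$ is a combination of components of a pure vector, whose letters are among
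\begin{equation}\label{ind}
f(z',\zb')\ \text{ for }\{f=0\}\in\cC_0,\qquad z'-p,\qquad \zb'-p,\qquad p-q\qquad (p,q\in\cP_k).
\end{equation}
The coefficients are rational, and as functions of $z',\zb'$ they have poles only on these letters.

Assume this for the children of a loop of height $k$. Let $F$ be the tensor product of their pure vectors, times the regulated powers belonging to the loop. Integrate over $s$ using \eqref{one}. The linear forms are $s$, $1-s$, $1$ and \eqref{chord}, so the new letters are $a$, $a'$ and $a-a'$. The result is pure, and in $(z,\zb)$ it is singular only on the assigned curves. We can therefore integrate over $(z,\zb)$ using \eqref{rec} and completeness. It remains to express the letters \eqref{out} through \eqref{ind}.

For a conic $\sigma$ other than the diagonal, write $f_\sigma=(z-\zeta)(\zb-\bar\zeta)+m^2$. Its fixed points $e_\pm$ lie in $\cP_0$, as do $\zeta$ and $\bar\zeta$, and $f_\sigma(x,x)=(x-e_+)(x-e_-)$. For two conics,
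\[
\res{\sigma\sigma'}=(\bar\zeta-\bar\zeta')(z-\zeta)(z-\zeta')+m'^2(z-\zeta)-m^2(z-\zeta'),
\]
while for a conic and the line $\zb=p$ the resultant is $(\bar\zeta-p)(z-\zeta)-m^2$. So each $c_{\mu\nu}$ and $\kappa_\mu(p)$ is, up to sign, one of the following: $1$; a difference of points of $\cP_k\cup\{z',\zb'\}$; a difference of two corners on one section; $m^2$; or $m^2-m'^2$ for conics with the same center. The last two are
\[
m^2=(\zeta-e_+)(\zeta-e_-),\qquad m^2-m'^2=(e'_+-e_+)(e'_+-e_-).
\]
The $z$-coordinate of a corner is a point of $\cP_k$, a $w$, or $\sigma^{-1}(w)$. Differences among the first two types belong to \eqref{ind}. For the third type,
\[
x-\sigma^{-1}(w)=\frac{f_\sigma(x,w)}{w-\bar\zeta}.
\]
By the selection rule, $x$ belongs to a corner on the conic $\sigma$ or on the line $\zb=w$. With $w'\in\{z',\zb'\}$, there are four cases.
\begin{enumerate}
\item $x=q$ is fixed. Then $(q,\sigma q)$ is a corner of two fixed curves, so $\sigma q\in\cP_k$. Here $f_\sigma(q,w)=(q-\zeta)(w-\sigma q)$, or $m^2$ if $q=\zeta$.
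\item $x=w'$. If $w'=w$ we get $(w-e_+)(w-e_-)$. Otherwise we get $f_\sigma$ or its mirror image, evaluated at $(z',\zb')$.
\item $x=\sigma^{-1}(w')$. Then $f_\sigma(x,w)=m^2(w'-w)/(w'-\bar\zeta)$.
\item $x=\sigma'^{-1}(w)$ for another conic $\sigma'$. Then $(w-\bar\zeta')f_\sigma(x,w)$ is, up to sign, the resultant of the two mirror conics evaluated at $w$. Its roots lie in $\cP_0$, and its leading coefficient was treated above.
\end{enumerate}
All factors belong to \eqref{ind}, which completes the induction. The difference $\sigma^{-1}(z')-\sigma'^{-1}(\zb')$ would have introduced a new conic and new square roots. It never occurs, because these two corners share no curve.

At the root, $a$ and $a'$ are themselves products of curves in $\cC_0$, and there are no moving lines. If there is no exceptional propagator, the $s$-integral is a constant. Only the letters $p-q$ with $p,q\in\cP_k$ remain.

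\paragraph{Removing the regulators} We now integrate over the real domain in \eqref{measure}, defining all integrals by analytic continuation in the regulators. After a resolution of singularities, the integrand is locally a smooth function times a monomial whose exponents are affine in the regulators~\cite{Atiyah}. An exponent can be constant only on a divisor along which every regulated factor stays finite and nonzero. Such a divisor is neither a singularity of the integrand nor a boundary, because every denominator and every boundary is regulated. The integrals are therefore meromorphic with poles on hyperplanes, total derivatives give no surface terms, and kinematic derivatives can be taken under the integral. All identities above thus hold for the actual integrals. The regulated Feynman integral equals $r\cdot H$, with $H$ pure and $r$ rational.

A Euclidean integral that is not scaleless converges absolutely for an open set of values of $D$ and the propagator powers~\cite{Speer}. The convergence conditions are homogeneous, so we may take $D>2$. There the regulated integral is holomorphic when the \emph{auxiliary} regulators vanish, meaning those that do not shift a propagator power. We thus recover the dimensionally regularized integral by removing the auxiliary regulators first and the others afterwards.

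Write $\delta_i=c_i\epsilon$ and remove one $c=c_i$ at a time. The connection is $\epsilon(\Omega'+c\,\Omega'')$, so the Laurent coefficients in $H=\sum_{n\ge n_0}c^nH_n$ obey
\begin{equation}\label{laurent}
\dd H_n=\epsilon\,(\Omega'H_n+\Omega''H_{n-1}).
\end{equation}
The $c^0$ term of $r\cdot H$ involves finitely many $H_n$, and these satisfy a closed block-triangular system of the same form. After the last $c_i$ has been removed we have \eqref{main} with integer matrices. This proves (I).

\subsection{The alphabet of two-point integrals with two masses}
Now $\Sigma=\{1,\sigma_1,\sigma_2\}$. In the coordinate \eqref{xi}, put $\xi_1=\rho_1^2$ and $\xi_2=\rho_2^{-2}$. We have
\[
z-z'=\frac{\Delta\,(\xi-\xi')}{(1-\xi)(1-\xi')},\qquad m_a^2=-\frac{\Delta^2\xi_a}{(1-\xi_a)^2},
\]
which gives the parametrization stated in (II). The point $z=\infty$ is $\xi=1$. Define a sequence $g_n$ by
\[
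g_0=1,\qquad g_1=\rho_1,\qquad g_2=\rho_1^2,\qquad g_3=\rho_1^2\rho_2,\qquad g_{n+4}=\rho_1^2\rho_2^2\,g_n .
\]
Then $\sigma_1g_n=g_{2-n}$ and $\sigma_2g_n=g_{-2-n}$. Starting from the corners of $\cC_0$, we find
\begin{equation}
\xi(\cP_k)=\{0,\infty\}\cup\{g_n:\ n\text{ even}\}\cup\{\pm g_n:\ n\text{ odd}\},\qquad |n|\le2k+2 .
\end{equation}
For $n>n'$, the ratio $g_n/g_{n'}$ is a product of $n-n'$ consecutive terms of the periodic sequence $\rho_1,\rho_1,\rho_2,\rho_2,\dots$. It has the form $\rho_1^i\rho_2^j$ with $|i-j|\le1$, or it is the square of such a monomial if $n$ and $n'$ are both even. So all letters factorize into \eqref{alph}, with $i+j\le4k+3$. Rooting the tree at its center gives $k\le L/2$, and hence $i+j\le2L+3$. At fixed $\rho_1\rho_2$ the letters are linear in $\rho_1$ up to powers of $\rho_1$, so the iterated integrals are multiple polylogarithms.

For the converse we use the $L$-loop ladder in four dimensions, $L\geq2$:
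\begin{equation}\label{ladder}
I_L=\int\prod_{k=1}^L\frac{\dd^4y_k}{\pi^2f_1(y_k)f_2(y_k)}\prod_{k=1}^{L-1}\frac1{(y_k-y_{k+1})^2}=:\frac{\Delta^{2-L}}{(t_1-t_2)^L}\,\hat I_L .
\end{equation}
Choose the branch on which $\rho_{1,2}\to0$ at large $P^2$, and let $\ell_a=-\log(-\rho_a^2)$. Appendix~\ref{app:lad} shows that, to all powers in $\rho_1$ and $\rho_2$,
\begin{equation}\label{toplog}
\hat I_L=\sum_{i,j}v_{ij}(\ell_1,\ell_2)\,\Li_{L-1}(\rho_1^{2i}\rho_2^{2j})+\text{terms of degree less than $L$ in $\ell_1,\ell_2$}.
\end{equation}
Here $v_{ij}$ is the volume of the set of $x\in[-\ell_1,\ell_2]^L$ for which the sequence $0,x_1,\dots,x_L,0$ has $i$ local minima and $j$ local maxima among the $x_k$. It is a homogeneous polynomial of degree $L$. Since minima and maxima alternate, it is nonzero exactly when $|i-j|\le1$ and $1\le i+j\le L$.

The coefficients of the top logarithms in \eqref{toplog} are iterated discontinuities of $\hat I_L$ around $\rho_a=0$. Their branch loci are therefore branch loci of $\hat I_L$ on some sheet. If $|i-j|=1$, only the $(i,j)$ term is singular on $\rho_1^i\rho_2^j=\pm1$. If $L=2i$, only the $(i,i)$ term is singular where $\rho_1^2\rho_2^2$ is a primitive $i$-th root of unity. No cancellation is possible, so every irreducible factor in \eqref{alph} occurs for some $L$. The letter $P^2$ is required by scaling at $\epsilon\ne0$. This proves (II).

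For equal masses, $\rho_1^2=\rho_2^2=-x$ with $P^2/m^2=(1-x)^2/x$. The alphabet is then cyclotomic, and the $L$-loop ladder branches at the primitive $L$-th roots of unity in $-x$. No finite alphabet works at all loops, and the linear growth of our bound cannot be avoided. At $L=2$, \eqref{toplog} gives $-2\log^2x\,[\log(1+x)+\log(1-x^2)]$, in agreement with the known result~\cite{BFT}. At $L=3$ it gives the letter $1-x+x^2$, which also appears in three-loop massive form factors~\cite{HSS}.

\subsection{Planar integrals with any number of legs in two dimensions}\label{sec:d2}
In exactly two dimensions there are no transverse angles, so the loops need not form a tree and the dual points need not be collinear. Consider any planar graph with propagators \eqref{prop} raised to powers $n_e+c_e\epsilon$, with integer $n_e$ and generic $c_e$. Propagators between two loops are massless. We assume that at least two distinct dual points carry massive propagators.

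Let $\Gamma$ be the group generated by the $\sigma_a$. Let $\cP$ be the union of the $\Gamma$-orbits of $\infty$, of the points $\zeta_a,\bar\zeta_a$, and of the fixed points of non-trivial elements of $\Gamma$. This set is closed under complex conjugation. It is infinite, since for $\zeta_a\neq\zeta_b$ the map $\sigma_a^{-1}\sigma_b$ is hyperbolic and moves $\infty$. The precise form of (III) is that \emph{statement (I) holds with $\cP_k$ replaced by a finite subset of $\cP$, with coefficients rational in the $c_e$, and with matrices affine in the $c_e$.}

Call a function \emph{admissible} if, up to sign, it is a product of integer powers of differences $u-u'$. Here each of $u,u'$ is a point of $\cP$ or has the form $\gamma(w)$, with $\gamma\in\Gamma$ and $w$ one of the loop coordinates $z_v,\zb_v$. Propagators are admissible, because $f_a=(z-\zeta_a)(\zb-\sigma_az)$.

Suppose that we have a pure vector with admissible letters, and pick any remaining loop $(z,\zb)$. The zeros and poles of the letters in this loop are graphs of elements of $\Gamma$, and lines at points of $\cP$ or at $\gamma(w)$, where $w$ belongs to another loop. We add $\cC_0$ and the complex conjugate curves, and regulate all of them as before. Normalize $f_\mu=\alpha_\mu(z)(\zb-\mu(z))$ with $\alpha_\mu=z-\mu^{-1}(\infty)$, or $\alpha_\mu=1$ if $\mu$ has no finite pole. Each $f_\mu$ is then admissible.

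An admissible function that does not depend on $z,\zb$ is admissible in the other variables, as we see by setting $z,\zb$ to generic points of $\cP$. This applies to the factor left when a letter is divided by the equations of its curves. It applies to $c_{\mu\nu}$, since $\res{\mu\nu}=\pm\alpha_\mu\alpha_\nu(\mu-\nu)$. It also applies to $\kappa_\mu(p)$, which equals $\alpha_\mu(p)$ or $-(z-p)(\mu(z)-\mu(\infty))$. Finally, the coordinates of corners are again points of $\cP$ or of the form $\gamma(w)$.

Thus all letters \eqref{out} are admissible, and section~\ref{sec:loop} can be applied to the next loop. After the last loop only differences of points of $\cP$ remain. Removing the auxiliary regulators by \eqref{laurent} proves (III).

\section{Conclusion and Outlook}
For graphs with a massive rim and massless chords, Schubert analysis can be carried out with proof at any loop order. Each massive cut acts as a M\"obius map, these maps generate all letters from one-loop solutions, and \eqref{rec} supplies the full differential equation. We close with the limits of this result.

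\paragraph{Range of validity} In dimensional regularization, neither of our two main assumptions can simply be dropped. A massive chord gives the elliptic sunrise~\cite{BMW}. A second point off the line gives the elliptic sectors of the double box with a massive rim~\cite{HJ}. The generic one-loop $n$-gons with $n>3$ and the four-point double box of~\cite{HJLY} are polylogarithmic, but they lie outside the class covered by (I). Whether four-point ladders with massless propagators obey a similar recursion at all loops remains open.

\paragraph{Minimal systems} Our system is redundant, and at fixed $L$ its alphabet is an upper bound. Only the union over $L$ in the two-mass case has been shown to be sharp. It would be useful to find which corners survive when the regulators are removed, since this should lead to a canonical basis of minimal size.

\appendix
\section{Reduction to corner forms}\label{app:red}
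We prove the completeness statement of section~\ref{sec:loop}. Eliminate the constant relations among the components of $F$. The resulting connection is integrable and acts on a constant space $V$ of row vectors. Its matrices are homogeneous of degree one in the regulators. Hence, for an integer combination $M$ of them and an integer $n\ne0$, $\det(M-n)$ is a nonzero function of the regulators, as one sees by scaling them to zero.

\paragraph{The family of surfaces} Work over the affine base with coordinate ring $R$, where all letters \eqref{out} are finite and nonzero. There the curves stay smooth and distinct, the resultants keep their degrees and multiplicities, and corners on one section never collide. Corners on different sections cannot collide either. If they did, the two sections would meet at that point, and the corresponding corner would collide with one of them along a section.

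We can therefore blow up the corners, repeatedly at tangencies, uniformly over the base. This gives a family of smooth rational surfaces with a normal crossing divisor $\mathcal D$ whose components are rational curves. The residues of $\Omega$ along $\mathcal D$ are integer combinations of the $A_\mu$ and $B_q$.

\paragraph{Logarithmic forms suffice} We use Deligne's comparison theorem~\cite{Deligne}: if no residue of an integrable logarithmic connection has a positive integer eigenvalue, the logarithmic de Rham complex is quasi-isomorphic to the complex with poles of any order. Its proof lowers the pole order along one component at a time by inverting $M-n$, so it holds over $R$. The complement of $\mathcal D$ is affine. Integrands modulo total derivatives are thus given by the second hypercohomology of the logarithmic complex.

On a rational surface $H^1(\mathcal O)=H^2(\mathcal O)=0$. The residue sequence gives
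\[
\bigoplus_{C\subset\mathcal D}H^0(\mathcal O_C)\to H^1(\Omega^1)\to H^1(\Omega^1(\log\mathcal D))\to\bigoplus_{C\subset\mathcal D}H^1(\mathcal O_C)=0 .
\]
The first map is onto, because the lines at infinity and the exceptional curves generate $H^{1,1}$. Hence $H^1(\Omega^1(\log\mathcal D))=0$. These vanishings hold on each fiber, and so in the family. The spectral sequence of the logarithmic complex now identifies the second hypercohomology with
\begin{equation}\label{coker}
\big(V\otimes H^0(\Omega^2(\log\mathcal D))\big)\big/\,\Omega\wedge\big(V\otimes H^0(\Omega^1(\log\mathcal D))\big).
\end{equation}
Here we used that the global logarithmic one-forms are spanned by the closed forms $\dlog f_\mu$ and $\dlog(z-q)$.

\paragraph{Corner forms span} By partial fractions in $\zb$, a logarithmic two-form is $\sum_\mu h_\mu(z)\,\dd z\wedge\theta_{\mu\infty}$, where we define $h_\infty$ by $\sum_\mu h_\mu=0$. Up to sign, $h_\mu\dd z$ is the residue along $\mu$, so it has at most simple poles, at the corners on $\mu$. Therefore $h_\mu=\sum_pr_\mu(p)/(z-p)$ with $r_\mu(p)\in R$.

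If $p\in\cV$, the terms with this $p$ are already corner forms. If $p\notin\cV$, the absence of a pole on $z=p$ says that the $r_\mu(p)$ sum to zero over the sections through each corner. These terms are then combinations of the $\phi^p_{\mu\nu}$ with $p\in\mu\cap\nu$. This proves the reduction.

For a wedge product of two of our $\dlog$ one-forms, the $r_\mu(p)$ are integers. All relations in \eqref{coker} thus have constant coefficients, homogeneous in the regulators. Together with \eqref{rec}, this shows that $H$ is pure. In one variable the same proof applies with $\mathbb P^1$ in place of the surface. It needs only $H^1(\mathcal O)=0$, and the logarithmic one-forms are the $\theta_{\mu\nu}$.

\section{Leading logarithms of the ladder}\label{app:lad}
The map \eqref{xi} has real coefficients and extends to a conformal map $y\mapsto r$ of $\mathbb R^4$, which sends infinity to a unit vector $e$. Under this map
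\[
\dd^4y=\frac{\Delta^4\,\dd^4r}{((e-r)^2)^4},\qquad f_a=\frac{\Delta^2(r^2-\xi_a)}{(1-\xi_a)(e-r)^2},\qquad (y-y')^2=\frac{\Delta^2(r-r')^2}{(e-r)^2(e-r')^2}.
\]
The massless propagators in \eqref{ladder} become a closed chain $e,r_1,\dots,r_L,e$. We use the Gegenbauer expansion~\cite{CKT}
\[
\frac1{(r-r')^2}=\frac1{|r||r'|}\sum_{n\ge1}\Big(\frac{r_<}{r_>}\Big)^nU_{n-1}(\cos\vartheta).
\]
Each angular average gives $1/n$, and closing the chain gives $U_{n-1}(1)=n$. With $u_k=r_k^2$ and $u_0=u_{L+1}=1$, we obtain
\begin{equation}
\hat I_L=\int_0^\infty\prod_{k=1}^L\frac{\dd u_k}{u_k}\,\chi(u_k)\sum_{n\geq1}\frac{Z^n}{n^{L-1}},\qquad Z=\prod_{k=0}^L\Big(\frac{\min(u_k,u_{k+1})}{\max(u_k,u_{k+1})}\Big)^{1/2},
\end{equation}
where
\[
\chi(u)=\frac1{1-\rho_1^2/u}+\frac1{1-\rho_2^2u}-1 .
\]
In the Euclidean region $\eta_a=-\rho_a^2$ is positive, so $|\chi|\le1$. By section~\ref{sec:dimreg} and \eqref{alph}, $\hat I_L$ has a convergent expansion near $\eta_a=0$ in powers and logarithms. We can read off its coefficients from the asymptotics.

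First, the values of $n$ can be treated separately. Let $T=\max_k|\log u_k|$ and $\eta=\max(\eta_1,\eta_2)$. Then $Z\le e^{-T}$. The product $\prod_k\chi(u_k)$ differs from its Taylor polynomial of degree $N-1$ in $\eta_1,\eta_2$ by at most a constant times $(\eta e^T)^N$. So the terms with $n>N$ contribute a polynomial plus $O(\eta^N)$, and no logarithms below that order.

Now fix $n$ and an ordering of the $u_k$ and $1$. Then $Z$ is the product of the $u_k$ at local minima divided by the product of those at local maxima. Split the range of integration at $2\eta_1$ and $1/(2\eta_2)$. Variables outside the middle range can be rescaled by $\eta_1$ or $1/\eta_2$ and give no logarithms. In the middle range the series
\[
\chi(u)=1+\sum_{m\ge1}\big[(\rho_1^2/u)^m+(\rho_2^2u)^m\big]
\]
converges uniformly. An ordered integral of a monomial gives $L$ logarithms only if all $L$ variables lie in the middle range and the monomial is constant.

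The constant term of $Z^n\prod_k\chi(u_k)$ has a factor $\rho_1^{2n}$ for each local minimum and a factor $\rho_2^{2n}$ for each local maximum. To leading order in the logarithms, its integral is this constant times the volume of the ordering in the variables $x_k=\log u_k$. Summing over orderings and over $n$ gives \eqref{toplog}.

\end{document}
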